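\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{stat}{}
\newenvironment{theorem}  {\begin{stat}\it {\bf Theorem:}}{\end{stat}}
\newenvironment{lemma}    {\begin{stat}\it {\bf Lemma:}}{\end{stat}}
\newenvironment{corollary}{\begin{stat}\it {\bf Corollary:}}{\end{stat}}
\newenvironment{proof}    {{\it Proof}:}{{\hfill $\bullet$ \bigskip}}
\newenvironment{items}{\begin{list}{}
{\labelwidth18pt \leftmargin22pt \topsep3pt \itemsep1pt \parsep0pt}}
{\end{list}}

\newcommand{\G}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ra}{\rightarrow}
\newcommand{\ms}{\mapsto}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tor}{\mathrm{tor}\,}

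\begin{document}

\title{Periodicity for finite $p$-groups \\ of given rank, width and obliquity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite $p$-groups of rank $d$, width $w$ and obliquity $o$ form a graph
$\G(p,(d,w,o))$. Eick and Rossmann conjectured that $\G(p,(3,2,0))$ is
virtually periodic for every odd prime $p$. We prove this as a case of a result
for all parameters. Each graph consists of finitely many trees and finitely
many other groups, and a tree is virtually periodic if and only if its
pro-$p$-group $S$, with Lie algebra $L$, satisfies $H^2(S,L)=0$. This holds
whenever $S$ is insoluble and whenever $p=2$. We also classify the groups in
such a tree by third cohomology groups of $S$.
\end{abstract}

\section{Introduction}

The {\em rank} of a finite or infinite pro-$p$-group $G$ is the supremum of the
generator numbers $d(H)$ of its subgroups $H$, and its {\em width} is
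$\sup_j \log_p |\gamma_j(G):\gamma_{j+1}(G)|$. Its {\em obliquity} is
$\sup_j \log_p |\gamma_j(G):\mu_j(G)|$, where $\mu_j(G)$ is the intersection of
$\gamma_j(G)$ with all normal subgroups not contained in $\gamma_j(G)$.
Leedham-Green suggested these invariants for a classification of $p$-groups
reaching beyond coclass theory. Accounts are given in \cite{KLP} and in
\cite[Chapter 12]{LGM}.

The graph $\G(p,(d,w,o))$ has as vertices the isomorphism types of finite
$p$-groups of rank $d$, width $w$ and obliquity $o$. An edge joins a group $G$
of class $c$ to its parent $G/\gamma_c(G)$. Let $S$ be an infinite
pro-$p$-group with the same invariants and put $Q_n = S/\gamma_n(S)$. A
{\em descendant} of $Q_n$ is a finite $p$-group $G$ with $G/\gamma_n(G) \cong
Q_n$. The descendants of $Q_\ell$, for a fixed large $\ell$, form a tree
$\cT(S)$. Its {\em branch} $\B_n$ consists of the descendants of $Q_n$ that are
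not descendants of $Q_{n+1}$. The {\em depth} of a group in $\B_n$ is its
distance from $Q_n$, and $\B_{n,k}$ is the subtree of groups of depth at most
$k$. The tree is {\em virtually periodic} with period $f$ if $\B_{n+f} \cong
\B_n$ as rooted trees for all large $n$. The graph is virtually periodic if it
consists of finitely many such trees and finitely many other groups.

For $2$-groups of fixed coclass, virtual periodicity was conjectured by Newman
and O'Brien \cite{NO}. It was proved by du Sautoy \cite{dS} and by Eick and
Leedham-Green \cite{ELG}, see also \cite{Cou}; for odd primes they obtain the
periodicity of the trees $\B_{n,k}$. These results rest on the fact that a
pro-$p$-group of finite coclass is virtually abelian. In the present setting $S$
may be insoluble, for example a Sylow pro-$p$-subgroup of $PSL_2(\Z_p)$. Eick
and Rossmann \cite{ER} explored such trees by computer and conjectured that
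$\G(p,(3,2,0))$ is virtually periodic for all $p \geq 3$. We know of no earlier
proof of periodicity for an insoluble $S$.

Let $L$ be the Lie algebra of $S$ over $\Q_p$. We call $S$ {\em rigid} if
$H^2(S,L) = 0$. Every insoluble $S$ is rigid, and a soluble $S$ is rigid if and
only if $\Hom_S(L \wedge L, L) = 0$. The small open normal subgroups of $S$ can
be viewed as lattices in $L$, and there are $a,f \geq 1$ with $\gamma_{n+f}(S) =
p^a \gamma_n(S)$ for all large $n$; see Section \ref{infinite} for these facts.
Our main result is proved in Section \ref{period}.

\begin{theorem} \label{main}
Let $p$ be a prime and let $d,w,o$ be non-negative integers.
\begin{items}
\item[\rm (a)]
There are only finitely many infinite pro-$p$-groups $S$ of rank $d$, width $w$
and obliquity $o$. For large $\ell$, the graph $\G(p,(d,w,o))$ consists of their
trees $\cT(S)$ and finitely many other groups, and all branches are finite.
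\item[\rm (b)]
$\cT(S)$ is virtually periodic if and only if $S$ is rigid, and then $f$ is a
period.
\item[\rm (c)]
For every $S$ and every $k$ we have $\B_{n+f,k} \cong \B_{n,k}$ for all large
$n$.
\end{items}
\end{theorem}

The proof follows an idea that Eick and Green \cite{EG} used for the Quillen
categories of coclass families. Extending \cite[Theorem 18]{ELG}, they split the
cohomology of a finite group with coefficients in $T/p^rT$ into two parts. One
part lifts to the lattice $T$. The other lives in the lowest layers and is moved
along a family by multiplication with $p$. We apply this splitting with $S$
itself in place of the finite group. We combine it with a second splitting,
which compares the cohomology of $Q_n$ with that of $S$ and makes an abelian
subgroup of finite index unnecessary.

The method also determines the groups. For coclass families, a parameter in a
third cohomology group goes back to \cite{ELG}.

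\begin{theorem} \label{class}
Let $S$ be rigid and $\ell$ large. The groups in $\cT(S)$ correspond one-to-one
to the $\Aut(S)$-orbits of pairs $(B,\eta)$, where $B \leq \gamma_\ell(S)$ is an
open normal subgroup of $S$ and $\eta$ lies in the kernel of $H^3(S,B) \ra
H^3(S,\gamma_\ell(S))$. The group of $(B,\eta)$ has order $|S:B|$, and it is
$S/B$ if $\eta = 0$.
\end{theorem}

Thus the groups in $\cT(S)$ fall into finitely many infinite families, and for
large $j$ the number of those of order $p^j$ depends only on $j$ modulo
$\dim L$. In Section \ref{examp} we use Theorem \ref{class} to find the branches
of $\G(p,(3,2,0))$ for all $p \geq 5$. Theorem \ref{main} has the following
consequence.

\begin{corollary} \label{cor}
The graph $\G(p,(d,w,o))$ is virtually periodic if $p = 2$, or $d < p-1$, or
$d \leq 3$. In particular, the conjecture of Eick and Rossmann is true.
\end{corollary}

For $p \geq 5$ the bound $d < p-1$ is best possible. The infinite pro-$p$-group
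of maximal class has rank $p-1$, width $2$ and obliquity $0$, and its branches
have unbounded depth, see \cite{CDEM}. For non-rigid $S$ we describe only the
groups of bounded depth.

\section{Cohomology, extensions and powerful groups}
\label{prelim}

This section collects the background that we need. Subgroups of profinite groups
are closed, and homomorphisms and cochains are continuous. As in \cite{EG}, the
maps on cohomology induced by inclusions and projections of modules are called
$inc$ and $pro$, and connecting homomorphisms are called $con$.

\subsection{Extensions}

Let $E$ be a finite group with an abelian normal subgroup $M$, and let $\alpha :
G \ra E/M$ be a homomorphism from a profinite group $G$. Then $G$ acts on $M$ via
$\alpha$. Choose a map $\sigma : G \ra E$ covering $\alpha$ and write
$\sigma(g)\sigma(h) = \sigma(gh)\omega(g,h)$. The class $ob(\alpha) = [\omega]
\in H^2(G,M)$ is the pullback along $\alpha$ of the class of the extension $E$.
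It vanishes if and only if $\alpha$ lifts to a homomorphism $G \ra E$.

\begin{lemma} \label{twist}
Let $N \geq M$ be an abelian normal subgroup of $E$. The homomorphisms $G \ra
E/M$ that agree with $\alpha$ modulo $N$ are the maps $\alpha z : g \ms
\alpha(g) z(g)$ with $z \in Z^1(G,N/M)$, and $ob(\alpha z) = ob(\alpha) +
con[z]$.
\end{lemma}

\begin{proof}
The map $\alpha z$ is multiplicative if and only if $z(gh) = z(g)^h + z(h)$. Let
$y : G \ra N$ cover $z$. Replacing $\sigma(g)$ by $\sigma(g)y(g)$ adds $y(g)^h +
y(h) - y(gh)$ to $\omega(g,h)$.
\end{proof}

\subsection{Powerful groups}

Let $F$ be a finitely generated powerful pro-$p$-group, possibly finite, and
write $F_i = F^{p^i}$. By \cite[Chapters 1--4]{DDMS}, the group $F$ has rank
$d(F)$, and
\[ F_{i+1} = \Phi(F_i) = \{x^p \mid x \in F_i\}, \qquad
   [F_i,F_j] \leq F_{i+j+1}. \]
If $F$ is infinite, then $F_i$ is uniform for large $i$. If $F$ and $N$ are
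normal subgroups of a pro-$p$-group, then $F_{i+1} = \Phi(F_i)$ shows that
\begin{equation} \label{frat}
F_i \leq N F_{i+1} \quad \mbox{implies} \quad F_i \leq N.
\end{equation}

The next lemma is due to Conte and Klopsch \cite{CK}. We include a proof.

\begin{lemma} \label{rank}
Let $G$ be a finite $p$-group of rank $r$ with a powerful normal subgroup $F$.
Then $G/F_{2r+1}$ has rank $r$.
\end{lemma}

\begin{proof}
Let $J$ be least such that $G/F_J$ has rank $r$, and suppose that $J \geq 2r+2$.
We may assume that $F_J = 1$. Choose $H \leq G$ of maximal order with $d(H) = r$.
For $J-r-1 \leq j \leq J-1$ the numbers $d_j = d(HF_j/F_j)$ are non-decreasing
and less than $r$. So $d_j = d_{j+1} = q < r$ for some $j \geq J-r-1$. The group
$F_j$ is abelian, since $2j \geq J$.

Choose a minimal generating set $h_1, \ldots, h_q, y_1, \ldots, y_l$ of $H$ with
$y_i \in F_{j+1}$, and write $y_i = x_i^p$ with $x_i \in F_j$. Put $X = \langle
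h_1, \ldots, h_q \rangle$ and $K = \langle X, x_1, \ldots, x_l \rangle$. Then $K
> H$, as $y_1 \in \Phi(K)$, and so $d(K) < r$. The $h_i$ are independent modulo
$\Phi(K)$, because they generate $KF_j/F_j = HF_j/F_j$ minimally. Hence some
$x_i$, say $x_l$, is redundant. Thus $x_l = xv$, where $x \in X \cap F_j$ and $v$
is a product of $X$-conjugates of $x_1, \ldots, x_{l-1}$. Now $y_l = x^pv^p$
lies in $\langle X, y_1, \ldots, y_{l-1} \rangle$, a contradiction.
\end{proof}

\subsection{Lie algebras}
\label{lie}

An infinite pro-$p$-group $S$ of finite rank has an open characteristic uniform
subgroup $U$. The set $U$ carries the structure of a $\Z_p$-Lie algebra $T$, free
of rank $d(U)$, and $L = T \otimes \Q_p$ is the Lie algebra of $S$; see
\cite[Chapters 4 and 9]{DDMS}. The groups $\Aut(S)$ and $S$ act on $T$ by Lie
automorphisms. We have $U_i = p^iT$ as sets, and the Campbell--Hausdorff formula
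gives
\begin{equation} \label{bch}
xy \equiv x+y \bmod p^{2i}T \quad \mbox{ for } x,y \in p^iT.
\end{equation}
So the group $U_i/U_{2i}$ coincides with the module $p^iT/p^{2i}T$.

A {\em lattice} is an $S$-invariant finitely generated $\Z_p$-submodule $B$ that
spans $L$. Its {\em level} is the largest integer $i$ with $B \leq p^iT$. We use
the following results of Lazard \cite{Laz}, see also \cite[Theorems 3.7.2, 3.8.2
and 5.2.4]{SW}. If an $S$-module $M$ is finitely generated over $\Z_p$, then so
is each $H^i(S,M)$. For a lattice $B$ we have $H^i(S,L) = H^i(S,B) \otimes \Q_p$.
Finally, $H^i(S,L)$ is the space of $S$-invariants in the Lie algebra cohomology
$H^i(L,L)$.

\section{Infinite pro-$p$-groups of finite rank, width and obliquity}
\label{infinite}

From now on $S$ is an infinite pro-$p$-group of finite rank, finite width and
obliquity $o < \infty$, with $U$, $T$ and $L$ as in Section \ref{lie}. The three
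invariants do not increase on passing to a quotient, and those of $S$ are the
suprema of those of the finite groups $Q_n$. As $|\gamma_j(S):\mu_j(S)| \leq
p^o$, every normal subgroup $N$ of $S$ satisfies
\begin{equation} \label{sand}
N \leq \gamma_j(S) \quad \mbox{or} \quad \gamma_{j+o}(S) \leq N
\end{equation}
for each $j$. In particular, every non-trivial normal subgroup is open.

\subsection{The lattices of $S$}

The facts in this subsection are essentially known, compare \cite{KLP} and
\cite{LGM}. Let $I$ be the augmentation ideal of the group ring $\Z_pS$.

\begin{lemma} \label{lattice}
\begin{items}
\item[\rm (a)]
$L$ is a non-trivial irreducible $\Q_pS$-module. It is abelian if $S$ is soluble
and semisimple otherwise.
\item[\rm (b)]
There exists $b \geq 1$ with $p^{i+b}T \leq BI \leq B$ for each lattice $B$ of
level $i$. Hence there are finitely many lattices up to multiplication by powers
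of $p$.
\item[\rm (c)]
The non-trivial normal subgroups of $S$ in $U_{b+1}$ are the lattices $B$ of
level at least $b+1$, and these satisfy $[B,S] = BI$.
\end{items}
\end{lemma}

\begin{proof}
(a) An $S$-invariant subspace $L_1$ is an ideal, since $\mathrm{ad} = \log
\mathrm{Ad}$ on $U$. So $L_1 \cap T$ is a normal subgroup of $S$. It is trivial
or open, and thus $L$ is irreducible. If $S$ acted trivially, then $U$ would be
central and $\gamma_2(S)$ would be finite by Schur's theorem, which is
impossible. The radical and the derived algebra of $L$ are $S$-invariant, so $L$
is abelian or semisimple. If $L$ is abelian, then so is $U$, and $S$ is soluble.
If $S$ is soluble, then the last non-trivial term of its derived series is open,
and $L$ is abelian.

(b) Let $v \in T \setminus pT$. By (a), the submodule $vI$ contains some $p^cT$.
By Nakayama's lemma $v'I \geq p^cT$ for all $v' \in v + p^{c+1}T$. The claim
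follows, as $T \setminus pT$ is compact.

(c) Let $i \geq b+1$. A lattice $B$ of level $i$ contains $p^{2i}T$, so it is a
normal subgroup by (\ref{bch}). Also $[B,S]U_{2i} = BI \geq U_{i+b}$, and
(\ref{frat}) gives $[B,S] = BI$. Conversely, let $N$ be normal with $N \leq U_i$
and $N \not\leq U_{i+1}$. Then $NU_{2i}$ is a lattice of level $i$ and contains
$U_{i+b}$. So $N = NU_{2i}$ by (\ref{frat}).
\end{proof}

For large $n$ the subgroup $\gamma_n(S)$ is therefore a lattice, which we call
$T_n$, and $T_{n+1} = T_nI$. By (b) there exist $a,f \geq 1$ with
\begin{equation} \label{per}
T_{n+f} = p^aT_n \quad \mbox{ for all large } n.
\end{equation}
If $c$ is fixed and the lattice $A$ has large level, then by (b) and (\ref{bch})
the section $A/p^cA$ of the group $S$ is the same as the additive module
$A/p^cA$. We use this identification throughout.

If $S$ is insoluble, then $H^2(L,L) = 0$ by Whitehead's second lemma, and so $S$
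is rigid. If $S$ is soluble, then $H^2(S,L) = \Hom_S(L \wedge L, L)$.

\begin{lemma} \label{soluble}
\begin{items}
\item[\rm (a)]
If $S$ is soluble, then $1 + s + \ldots + s^{p-1}$ annihilates $L$ for some $s
\in S$.
\item[\rm (b)]
For given $p$ and $d$ there are only finitely many soluble $S$ with $\dim L \leq
d$.
\end{items}
\end{lemma}

\begin{proof}
Let $C = C_S(U)$. The non-trivial finite $p$-group $P = S/C$ acts faithfully and
irreducibly on $L$. A central element of order $p$ in $P$ fixes no non-zero
vector, and this gives (a). By Schur's theorem $C'$ is finite, and $S$ has no
non-trivial finite normal subgroup. So $C$ is abelian and torsion free, and hence
isomorphic to a lattice. As $P$ embeds in $GL_d(\Z/p^2\Z)$, there are finitely
many choices for $P$ and for its irreducible module $L$. Each allows finitely
many modules $C$ by Lemma \ref{lattice}(b), and $H^2(P,C)$ is finite.
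\end{proof}

\subsection{The invariants of descendants}

We now show that $\cT(S)$ lies in a single graph. Part (b) below adapts the
fixed point argument familiar from the proofs of the coclass theorems, see
\cite{LGM}.

\begin{theorem} \label{invar}
There exists $n_0$ such that every pro-$p$-group $G$ with $G/\gamma_{n_0}(G)
\cong Q_{n_0}$ has the following properties.
\begin{items}
\item[\rm (a)]
If $G$ is finite, then it has the same rank, width and obliquity as $S$, and
$|\gamma_j(G):\gamma_{j+1}(G)| \leq |\gamma_j(S):\gamma_{j+1}(S)|$ for all $j$.
\item[\rm (b)]
If $S$ is soluble and $G$ is infinite of finite rank, width and obliquity, then
$G$ is soluble.
\end{items}
\end{theorem}

\begin{proof}
By (\ref{sand}), only finitely many normal subgroups of $S$ lie outside
$U_{b+1}$. So by Lemma \ref{lattice} we can fix $e \geq b+1$ such that each open
normal subgroup $A$ of $S$ satisfies
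\begin{equation} \label{window}
U_{2e-1} \leq [A,S] \qquad \mbox{or} \qquad
U_{i+e-1} \leq [A,S] \leq A \leq U_i \mbox{ for some } i \geq e.
\end{equation}
Put $R = \dim L + \log_p|S:U|$ and $t = \max\{2e, 2R+1\}$. Choose $n = n_0$ so
that $\gamma_{n-1}(S) \leq U_t$ and $Q_n$ has the same invariants as $S$.

Let $F$ be the preimage of $U/\gamma_n(S)$ in $G$ and let $F_i = F^{p^i}$. Then
$\gamma_{n-1}(G) \leq F_t\gamma_n(G)$, and so $\gamma_{n-1}(G) \leq F_t$. Thus we
may identify $G/F_t$ with $S/U_t$. It follows that $F$ is powerful with $d(F) =
\dim L$, and that $G$ has rank at most $R$.

For $i \geq e$ the group $F_i/F_{i+e+1}$ is abelian. So $x \ms x^p$ induces an
epimorphism $F_i/F_{i+e} \ra F_{i+1}/F_{i+e+1}$. Starting from $p^eT/p^{2e}T =
F_e/F_{2e}$, we define epimorphisms
\[ \theta_i : p^iT \ra F_i/F_{i+e} \quad (i \geq e) \qquad \mbox{by} \qquad
   \theta_{i+1}(pv) = \theta_i(v)^p. \]
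We have $\theta_i(p^jT) = F_j/F_{i+e}$ for $i \leq j \leq i+e$, and $\theta_{i+1}$
agrees with $\theta_i$ modulo $F_{i+e}$. If $s \in S$ and $g \in G$ have the same
image in $S/U_t$, then $\theta_i(v^s) = \theta_i(v)^g$.

(a) As $Q_n$ is a quotient of $G$, we only need upper bounds for the invariants
of $G$. By Lemma \ref{rank}, the rank of $G$ is that of $G/F_t = S/U_t$.

To each open normal subgroup $A$ of $S$ we attach a normal subgroup $A^*$ of $G$.
If $U_{2e} \leq A$, let $A^*/F_{2e} = A/U_{2e}$. If $U_{i+e} \leq A \leq U_i$
with $i \geq e$, let $A^*/F_{i+e} = \theta_i(A)$. By the properties of the
$\theta_i$, these rules agree where they overlap. By (\ref{window}), a single
rule applies to all normal subgroups between $[A,S]$ and $A$. Hence
\[ B^* \leq A^* \quad \mbox{and} \quad |A^*:B^*| \leq |A:B| \]
hold if $B \leq A$ has index $p$, and so they hold for all open normal $B \leq
A$. Further, $[A^*,G]F_{i+e} = [A,S]^* \geq F_{i+e-1}$, where we take $i = e$ in
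the first case of (\ref{window}). Thus $[A^*,G] = [A,S]^*$ by (\ref{frat}). We
obtain $\gamma_j(G) = \gamma_j(S)^*$ for all $j$, and this bounds the lower
central factors of $G$.

Every normal subgroup $N \neq 1$ of $G$ has the form $A^*$. Indeed, if $N
\not\leq F_e$, then $NF_{2e} = A^*$ with $A \not\leq U_e$. So $A \geq U_{2e-1}$ by
(\ref{window}), and $N = A^*$ by (\ref{frat}). Otherwise $N \leq F_i$ and $N
\not\leq F_{i+1}$ for some $i \geq e$. The preimage $A$ of $NF_{i+e}/F_{i+e}$
under $\theta_i$ is then a lattice of level $i$. So $NF_{i+e} = A^* \geq
F_{i+e-1}$, and again $N = A^*$.

If now $A^* \not\leq \gamma_j(G)$, then $A \not\leq \gamma_j(S)$ and so $A^* \geq
\mu_j(S)^*$. Thus $\mu_j(G) \geq \mu_j(S)^*$, which bounds the obliquity of $G$.

(b) Take $s$ as in Lemma \ref{soluble}(a), and $g \in G$ with the same image in
$S/U_t$. Choose $i \geq e$ with $F_i$ uniform, and let $T'$ be its $\Z_p$-Lie
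algebra. The map $\theta_{i+2}$ shows that $1 + g + \ldots + g^{p-1}$ annihilates
$F_{i+2}/F_{i+4} \cong T'/p^2T'$. So $g$ fixes no vector in $T' \setminus pT'$,
and $1$ is not an eigenvalue of $g$. By Borel and Mostow \cite{BM}, a semisimple
automorphism of a non-zero semisimple Lie algebra in characteristic $0$ has the
eigenvalue $1$. Applying this to the semisimple part of $g$, we see that $T'
\otimes \Q_p$ is not semisimple. Hence $G$ is soluble by Lemma \ref{lattice}(a).
\end{proof}

\section{Two splitting theorems}
\label{split}

Our first theorem is the version for $S$ of the splitting theorem in \cite{EG}.
There the order of a finite group annihilates the cohomology. Here we use Lemma
\ref{lattice}(b) to fix $m$ such that $p^m$ annihilates the torsion subgroups
$\tor H^2(S,B)$ and $\tor H^3(S,B)$ for all lattices $B$.

\begin{theorem} \label{split1}
Let $B \leq A$ be lattices.
\begin{items}
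\item[\rm (a)]
If $B \leq p^mA$ and $i \in \{1,2\}$, then
\[ H^i(S,A/B) = pro(H^i(S,A)) + inc(H^i(S,p^{-m}B/B)). \]
\item[\rm (b)]
If $S$ is rigid and $B \leq p^{2m}A$, then for $i = 2$ this sum is direct, with
summands isomorphic to $H^2(S,A)$ and $\tor H^3(S,B)$.
\item[\rm (c)]
The subgroup $pro(\tor H^2(S,A))$ of $H^2(S,A/B)$ is equal to
$con(H^1(S,p^{-m}A/A))$ and to the kernel of $inc : H^2(S,A/B) \ra H^2(S,L/B)$.
\end{items}
\end{theorem}

\begin{proof}
The inclusion $B \ra p^{-m}B$ is $p^m$ times an isomorphism. So for $j \in
\{2,3\}$ the map $H^j(S,B) \ra H^j(S,p^{-m}B)$ has kernel $\tor H^j(S,B)$, as
does the map $H^j(S,B) \ra H^j(S,L)$. The same applies to $A$.

(a) The map $con : H^i(S,A/B) \ra H^{i+1}(S,B)$ has kernel $pro(H^i(S,A))$, and
its image is torsion. Its composite with $inc$ is the connecting map for $B \leq
p^{-m}B$, whose image is all of $\tor H^{i+1}(S,B)$.

(b) Second cohomology groups of lattices are now torsion. Hence the inclusions of
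$B$ and of $p^{-m}B$ in $A$ induce zero on $H^2$. The first fact shows that $pro$
is injective. If $con(inc(y)) = 0$, then $y$ comes from $H^2(S,p^{-m}B)$, and the
second fact gives $inc(y) = 0$. So $con$ is injective on the second summand.

(c) Let $X$ be $p^{-m}A$ or $L$. The connecting map $H^1(S,X/A) \ra H^2(S,A/B)$
is the composite of $con : H^1(S,X/A) \ra H^2(S,A)$ with $pro$. In both cases its
image is therefore $pro(\tor H^2(S,A))$. For $X = L$ this image is the kernel of
$inc$.
\end{proof}

Next we vary the group instead of the module. Fix $c \geq 0$ and call an
$S$-module {\em small} if its order divides $p^c$. There are finitely many small
modules $M$ up to isomorphism, and each $H^i(S,M)$ is finite and is the direct
limit of the groups $H^i(Q_n,M)$. So we can fix $u \geq 2$ such that, for all
small $M$, the group $\gamma_u(S)$ acts trivially on $M$ and inflation
$H^i(Q_u,M) \ra H^i(S,M)$ is onto for $i = 1,2$. For $n \geq u$ let $K_n(M)$ be
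the image of $H^2(Q_u,M)$ in $H^2(Q_n,M)$.

Let $\Hom_S(\gamma_n(S),M)$ be the group of $S$-equivariant group homomorphisms.
For $\phi$ in this group let $\rho(\phi) \in H^2(Q_n,M)$ be the class of the
pushout along $\phi$ of the extension $\gamma_n(S) \ra S \ra Q_n$. Up to sign,
$\rho$ is the transgression.

\begin{theorem} \label{split2}
For all large $n$ and all small $M$ the following hold.
\begin{items}
\item[\rm (a)]
The map $\rho$ is injective, inflation maps $K_n(M)$ isomorphically onto
$H^2(S,M)$, and
\[ H^2(Q_n,M) = \rho(\Hom_S(\gamma_n(S),M)) \oplus K_n(M). \]
This splitting is natural in $M$ and compatible with automorphisms of $S$.
\item[\rm (b)]
If $G$ is the extension of $Q_n$ by $M$ with class $\rho(\phi) + \kappa$, where
$\kappa \in K_n(M)$, then $\gamma_n(G)$ is the image of $\phi$.
\end{items}
\end{theorem}

\begin{proof}
(a) For large $n$ the finite kernel of $H^2(Q_u,M) \ra H^2(S,M)$ maps to zero in
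$H^2(Q_n,M)$, and then $K_n(M) \cong H^2(S,M)$. The splitting now follows from
the exact sequence
\[ H^1(Q_n,M) \ra H^1(S,M) \ra \Hom_S(\gamma_n(S),M)
   \stackrel{\rho}{\ra} H^2(Q_n,M) \ra H^2(S,M), \]
whose first map is onto. It is natural because $u$ does not depend on $M$ and
$\gamma_u(S)$ is characteristic.

(b) Assume also that $n \geq u+c$. Both $\gamma_n(G)$ and the image of $\phi$ are
submodules of $M$. By factoring out each in turn, we see that it suffices to show
that $\gamma_n(G) = 1$ if and only if $\phi = 0$.

The extension $G_\kappa$ with class $\kappa$ embeds in $Q_n \times E$, where $E$
is an extension of $Q_u$ by $M$. As $\gamma_{u+c}(E) = 1$, we have
$\gamma_n(G_\kappa) = 1$. This settles the case $\phi = 0$. Conversely, let
$\gamma_n(G) = 1$. The extension $H$ with class $\rho(\phi)$ is the Baer
difference of $G$ and $G_\kappa$. So it is a section of $G \times G_\kappa$, and
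$\gamma_n(H) = 1$. There is a homomorphism $S \ra H$ which restricts to $\phi$ on
$\gamma_n(S)$, and hence $\phi = 0$.
\end{proof}

For $\tau \in H^2(S,M)$ we write $\tau_n$ for its preimage in $K_n(M)$.

\section{Lifting automorphisms from $Q_n$ to $S$}
\label{lifting}

In \cite{EG} the splitting serves to lift conjugations from the finite groups to
the infinite one. We use it to lift automorphisms. A related statement, for
uniform groups whose Lie algebra has only inner derivations, was proved by
Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ}.

\begin{theorem} \label{lift}
For large $n$, every automorphism of $Q_n$ agrees modulo $p^{-m}T_n$ with one
induced by an automorphism of $S$.
\end{theorem}

\begin{proof}
Fix $j \geq 2$ so large that $T_j$ is defined and acts trivially on
$A/p^{2m+1}A$ for every lattice $A$. The group $\Aut(S)$ is the inverse limit of
the finite groups $\Aut(Q_n)$. So for large $n$ the groups $\Aut(Q_n)$ and
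$\Aut(S)$ have the same image in $\Aut(Q_j)$, and also $p^{-m}T_n \leq T_j$. As
$p^{-m}T_n$ is characteristic in $S$, we may assume that the given automorphism
is trivial on $Q_j$. View it as a homomorphism $\alpha_0 : S \ra S/T_n$.

It suffices to find an endomorphism $\beta$ of $S$ that agrees with $\alpha_0$
modulo $p^{-m}T_n$. Such a $\beta$ is onto, as $T_j \leq \Phi(S)$, and a
surjective endomorphism of a finitely generated profinite group is an
automorphism.

First let $S$ be soluble, so that $T_j$ is abelian. Then $\alpha_0(g) = gz(g)$
with $z \in Z^1(S,T_j/T_n)$. Coboundaries lift to $T_j$. So Theorem
\ref{split1}(a) gives $z = pro(\ol{z}) + \ul{z}$, where $\ol{z} \in Z^1(S,T_j)$
and $\ul{z}$ has values in $p^{-m}T_n/T_n$. Put $\beta(g) = g\ol{z}(g)$.

Now let $S$ be insoluble, and hence rigid. We construct homomorphisms $\alpha_x :
S \ra S/p^xT_n$ such that $\alpha_{x+1}$ agrees with $\alpha_x$ modulo
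$p^{x-m}T_n$. Suppose that $\alpha_x$ is given and put $A = p^xT_n$. As
$\alpha_x$ induces the identity on $Q_j$, the action of $S$ on $p^{-m}A/p^{m+1}A$
via $\alpha_x$ is the usual one. Let $\omega \in H^2(S,A/pA)$ be the obstruction
to lifting $\alpha_x$ to $S/pA$. It is the projection of the obstruction in
$H^2(S,A/p^{m+1}A)$ to lifting $\alpha_x$ to $S/p^{m+1}A$. Decompose the latter
by Theorem \ref{split1}(a). Its second component has values in $pA/p^{m+1}A$ and
projects to zero. So $\omega \in pro(H^2(S,A))$.

The group $H^2(S,A)$ is torsion. Thus Theorem \ref{split1}(c) yields $z \in
Z^1(S,p^{-m}A/A)$ with $con[z] = -\omega$. By Lemma \ref{twist}, the homomorphism
$\alpha_x z$ lifts to a homomorphism $\alpha_{x+1} : S \ra S/pA$. The $\alpha_x$
converge to the required endomorphism $\beta$.
\end{proof}

\section{The descendants of $Q_n$}
\label{desc}

Fix $k \geq 1$. We determine the descendants $G$ of $Q_n$ with $\gamma_{n+k}(G) =
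1$. By (\ref{per}) there exists $c$ with $|p^{-m}T_n : T_{n+k}| \leq p^c$ for all
large $n$. We use this $c$ in Section \ref{split} and obtain $u$. Then we take $n
\geq \max\{k, n_0\}$ so large that Theorems \ref{split2} and \ref{lift} hold,
that $p^{-m}T_n \leq \gamma_u(S)$, and that the section $p^{-m}T_n/T_{n+k}$ of
$S$ is the additive module.

\subsection{Descendants via extensions}

A {\em marked group} is a finite $p$-group $G$ with $\gamma_{n+k}(G) = 1$,
together with an epimorphism $\pi : G \ra Q_n$ whose kernel is $\gamma_n(G)$.
Isomorphisms of marked groups have to commute with the epimorphisms.
\medskip

{\it Definition:}
Let $B$ be a lattice with $T_{n+k} \leq B \leq T_n$ and let $\tau \in
H^2(S,T_n/B)$. Write $\phi_B : T_n \ra T_n/B$ for the projection, so that
$\rho(\phi_B)$ is the class of $S/B$. We define $G(B,\tau)$ as the extension of
$Q_n$ by $T_n/B$ with class $\rho(\phi_B) + \tau_n$.

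\begin{lemma} \label{marked}
Each $G = G(B,\tau)$ is a marked group, and $G/\gamma_j(G) = G(B+T_j,
pro(\tau))$ for $j \geq n$. Every marked group is isomorphic to $G(B,\tau)$ for
exactly one pair $(B,\tau)$.
\end{lemma}

\begin{proof}
Theorem \ref{split2}(b) gives $\gamma_n(G) = T_n/B$, and so $\gamma_j(G) =
(B+T_j)/B$ for $j \geq n$. This proves the first sentence.

Let $G$ be any marked group. Then $M = \gamma_n(G)$ is abelian, as $n \geq k$,
and it is a small module by Theorem \ref{invar}(a). By Theorem \ref{split2}, the
class of $G$ is $\rho(\phi) + \tau_n$ with $\phi$ surjective. The kernel $B$ of
$\phi$ contains $T_{n+k}$, since $\gamma_{n+k}(G) = 1$. Identifying $M$ with
$T_n/B$ via $\phi$ gives $G \cong G(B,\tau)$.

An isomorphism $G(B,\tau) \ra G(B',\tau')$ of marked groups restricts to a module
isomorphism $\psi : T_n/B \ra T_n/B'$ that maps one extension class to the other.
By Theorem \ref{split2}(a) we get $\psi \circ \phi_B = \phi_{B'}$ and
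$\psi(\tau) = \tau'$. So $B = B'$, the map $\psi$ is the identity, and $\tau =
\tau'$.
\end{proof}

\subsection{The isomorphism problem}

Let $\cP_n$ be the set of pairs $(B,\eta)$, where $B \leq T_n$ is a lattice and
$\eta \in H^2(S,L/B)$ projects to zero in $H^2(S,L/T_n)$. Let $\cP_{n,k}$ be the
subset of pairs with $T_{n+k} \leq B$. The group $\Aut(S)$ acts on both sets via
its actions on $S$ and $L$. Note that $\cP_{n+1} \subseteq \cP_n$.

\begin{theorem} \label{local}
Let $k \geq 1$ and let $n$ be large. Then $G(B,\tau) \ms (B,inc(\tau))$ induces a
bijection from the isomorphism types of descendants $G$ of $Q_n$ with
$\gamma_{n+k}(G) = 1$ to the $\Aut(S)$-orbits on $\cP_{n,k}$. If $G$ corresponds
to $(B,\eta)$, then
\begin{items}
\item[\rm (a)]
$|G| = |S:B|$, and $G \cong S/B$ if $\eta = 0$;
\item[\rm (b)]
$G/\gamma_j(G)$ corresponds to $(B+T_j, pro(\eta))$ for $j \geq n$;
\item[\rm (c)]
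for $n \leq j \leq n+k$, the group $G$ is a descendant of $Q_j$ if and only if
$(B,\eta) \in \cP_j$.
\end{items}
\end{theorem}

\begin{proof}
The group $\Aut(Q_n)$ acts on marked groups by changing $\pi$, and hence on the
pairs $(B,\tau)$ of Lemma \ref{marked}. As $\gamma_n(G)$ is characteristic, the
orbits are the isomorphism types of the underlying groups. Put $A = p^{-m}T_n$.
For $z \in Z^1(Q_n,A/T_n)$ the map $\alpha_z : g \ms gz(g)$ is an automorphism of
$Q_n$, because $A \leq \Phi(S)$. By Theorem \ref{lift}, the group $\Aut(Q_n)$ is
generated by the $\alpha_z$ and the image of $\Aut(S)$.

By Theorem \ref{split2}(a), an automorphism $\beta$ of $S$ maps $(B,\tau)$ to
$(\beta(B),\beta(\tau))$. Next, replacing $\pi$ by $\alpha_z^{-1} \circ \pi$
replaces the extension class by its pullback along $\alpha_z$. As $\alpha_z$ is
trivial on $Q_u$, this changes neither the module $T_n/B$ nor the class $\tau_n$.
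By Lemma \ref{twist}, applied with $E = S/B$ and $N = A/B$, it adds $con[z]$ to
$\rho(\phi_B)$. The modules $A/B$ and $A/T_n$ are small, so inflation identifies
the first cohomology groups of $Q_u$, $Q_n$ and $S$ with coefficients in $A/T_n$.
Hence $con[z] \in K_n(T_n/B)$, and the pairs obtained from $(B,\tau)$ in this way
are exactly the pairs $(B,\tau')$ with
\[ \tau' - \tau \in con(H^1(S,A/T_n)). \]
By Theorem \ref{split1}(c), this condition says that $inc(\tau') = inc(\tau)$ in
$H^2(S,L/B)$.

The map $(B,\tau) \ms (B,inc(\tau))$ commutes with $\Aut(S)$. Its image is
$\cP_{n,k}$, since
\[ H^2(S,T_n/B) \ra H^2(S,L/B) \ra H^2(S,L/T_n) \]
is exact. This proves the bijection. Part (a) holds by construction and (b) by
Lemma \ref{marked}. For (c), note that the orbit of $Q_j$ consists of the single
pair $(T_j,0)$, and apply (b).
\end{proof}

\section{An isomorphism from $\B_n$ to $\B_{n+f}$}
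\label{period}

We now prove the results of the introduction. Multiplication by $p$ is an
automorphism of the module $L$ that commutes with $\Aut(S)$. It induces
isomorphisms $H^2(S,L/B) \ra H^2(S,L/pB)$, and so a map $mul$ on pairs
$(B,\eta)$.

\begin{theorem} \label{pruned}
For each $k \geq 1$ and all large $n$, the map $mul^a$ induces an isomorphism
$\B_{n,k} \ra \B_{n+f,k}$.
\end{theorem}

\begin{proof}
By Theorem \ref{local}, the vertices of $\B_{n,k}$ are the orbits on $\cP_{n,k}
\setminus \cP_{n+1}$. If $j$ is least with $T_j \leq B$, then $(B,\eta)$ has
depth $j-n$, and for $j > n$ its parent is $(B+T_{j-1}, pro(\eta))$. By
(\ref{per}), multiplication by $p^a$ carries all these data for $n$ to the same
data for $n+f$.
\end{proof}

\begin{theorem} \label{depth}
\begin{items}
\item[\rm (a)]
If $S$ is rigid and $n$ is large, then $\B_n$ has depth at most $k_0 = mf+o+1$,
and its groups correspond to the orbits on $\cP_n \setminus \cP_{n+1}$.
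\item[\rm (b)]
If $S$ is not rigid, then for each $k$ there are infinitely many branches of
depth at least $k$.
\end{items}
\end{theorem}

\begin{proof}
(a) As $H^2(S,L) = 0$, the connecting map is an isomorphism
\begin{equation} \label{h3}
H^2(S,L/B) \cong \tor H^3(S,B).
\end{equation}
So $p^m$ annihilates $H^2(S,L/B)$. Let $(B,\eta) \in \cP_n$ with $T_{n+k_0}
\not\leq B$. By (\ref{sand}) and (\ref{per}) we have $B \leq T_{n+1+mf} \leq
p^mT_{n+1}$. The projection $L/B \ra L/T_{n+1}$ is then $p^m$ times the
homomorphism induced by $v \ms p^{-m}v$. Hence it maps $\eta$ to zero, and
$(B,\eta) \in \cP_{n+1}$. Thus $\cP_n \setminus \cP_{n+1} \subseteq \cP_{n,k_0}$.
Now Theorem \ref{local} with $k = k_0+1$ shows that $\B_n$ has no group of depth
$k_0+1$, and both claims follow.

(b) The image $\Lambda_n$ of $H^2(S,T_n)$ in $H^2(S,L)$ is a non-zero finitely
generated $\Z_p$-module, and $\Lambda_{n+f} = p^a\Lambda_n$. Choose an element of
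$\Lambda_n \setminus \Lambda_{n+f}$ and let $\eta$ be its image in
$H^2(S,L/T_{n+f+k})$. Then $(T_{n+f+k},\eta)$ lies in $\cP_n$ and not in
$\cP_{n+f}$. For all large $n$, Theorem \ref{local} gives a group of depth at
least $k$ in one of $\B_n, \ldots, \B_{n+f-1}$.
\end{proof}

{\it Proof of Theorem \ref{main}}:
(a) The finite $p$-groups whose rank, width and obliquity are at most $d$, $w$
and $o$ form a tree $\X$ rooted at the trivial group. It is locally finite, since
a group of class $c$ in $\X$ has order at most $p^{wc}$. Taking inverse limits,
its infinite paths from the root correspond one-to-one to the isomorphism types
of infinite pro-$p$-groups $S$ satisfying the same bounds.

Each such path is isolated, in the sense that for large $n$ no other infinite
path passes through $Q_n$. For insoluble $S$ this follows from Theorem
\ref{depth}(a). For soluble $S$ it follows from Theorem \ref{invar}(b) and Lemma
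\ref{soluble}(b). The space of infinite paths of a locally finite rooted tree is
compact, so there are only finitely many of them.

Let $\ell$ be large. By K\"onig's lemma, a vertex that lies on no infinite path
has only finitely many descendants in $\X$. Hence almost all groups in $\X$ lie
in one of the trees $\cT(S)$. By Theorem \ref{invar}(a), all groups in $\cT(S)$
have the invariants of $S$. So $\cT(S)$ is contained in $\X$ and has finite
branches. It lies in $\G(p,(d,w,o))$ if $S$ has the invariants $(d,w,o)$, and it
is disjoint from this graph otherwise.

(b) If $S$ is rigid, then Theorems \ref{pruned} and \ref{depth}(a) give
$\B_{n+f} \cong \B_n$ for large $n$. Conversely, the finite branches of a
virtually periodic tree have bounded depth, so $S$ is rigid by Theorem
\ref{depth}(b).

(c) This is Theorem \ref{pruned}. \hfill $\bullet$
\bigskip

{\it Proof of Theorem \ref{class}}:
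The set $\cP_\ell$ is the disjoint union of the sets $\cP_n \setminus \cP_{n+1}$
with $n \geq \ell$. By Theorem \ref{depth}(a), its orbits correspond to the
groups in $\cT(S)$. The isomorphism (\ref{h3}) is natural in $B$ and commutes
with $\Aut(S)$, and the kernel of $H^3(S,B) \ra H^3(S,T_\ell)$ is torsion. So
$\cP_\ell$ is identified with the set of pairs in the theorem. The last sentence
of the theorem is Theorem \ref{local}(a). \hfill $\bullet$
\bigskip

Almost all lattices $B \leq T_\ell$ lie in $p^mT_\ell$, and for these $\eta$
ranges over the whole finite group $\tor H^3(S,B)$. So for large $j$ the map
$mul$ induces a bijection from the groups of order $p^j$ in $\cT(S)$ to those of
order $p^{j+\dim L}$. Iterating it gives the infinite families mentioned in the
introduction.
\bigskip

{\it Proof of Corollary \ref{cor}}:
By Theorem \ref{main} we have to show that each soluble $S$ of rank $d$ satisfies
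$\Hom_S(L \wedge L, L) = 0$. Take $s$ as in Lemma \ref{soluble}(a). If $p = 2$,
then $s$ acts as $-1$ on $L$ and trivially on $L \wedge L$, and we are done. In
general $s$ makes $L$ a vector space over the $p$-th cyclotomic extension of
$\Q_p$. So $p-1$ divides $\dim L$, which is at most $d$. Hence there is no
soluble $S$ if $d < p-1$. The only case left is $p = 3$ and $\dim L = 2$. Here
$L \wedge L$ has dimension $1$ and $L$ is irreducible. \hfill $\bullet$

\section{An example}
\label{examp}

We determine the trees of $\G(p,(3,2,0))$ for $p \geq 5$.

\subsection{The infinite pro-$p$-groups}

Let $R$ be either $\Z_p \times \Z_p$ (the split case) or the ring of integers of
the unramified quadratic extension of $\Q_p$ (the non-split case), with its
involution $r \ms \ol{r}$. Put $\cO = R \oplus R\pi$ with $\pi^2 = p$ and $\pi r
= \ol{r}\pi$. This is an order in a quaternion algebra. Let $S$ be the group of
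elements of reduced norm $1$ in $1 + \pi\cO$. It is torsion free, its Lie algebra
$L$ consists of the quaternions of trace $0$, and $T_n = L \cap \pi^n\cO$. Thus
$f = 2$ and $a = 1$.

For odd $n$ the factor $T_n/T_{n+1}$ is the plane $V = R/pR$, and for even $n$ it
is the line of elements of trace $0$ in $V$. The bracket $[x\pi, y\pi^n]$ equals
$(x\ol{y} - \ol{x}y)\pi^{n+1}$ for odd $n$ and $-2xy\pi^{n+1}$ for even $n$. It
follows that a lattice $B \leq T_n$ with $B \not\leq T_{n+1}$ satisfies $[B,S] =
T_{n+1}$.

These two groups are well known to have rank $3$, width $2$ and obliquity $0$,
and there are no others. Indeed, by the proof of Corollary \ref{cor}, any infinite
group $H$ with these invariants has a simple Lie algebra of dimension $3$, on
which it acts faithfully. So $H$ is open in a maximal pro-$p$-subgroup of the
automorphism group of this algebra, that is, in one of the two groups $S$. A
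torsion free $p$-adic analytic pro-$p$-group of dimension less than $p$
corresponds to a $\Z_p$-Lie algebra, compatibly with open subgroups, indices and
derived subgroups \cite{GK}. As the bracket $L \wedge L \ra L$ is bijective, we
get $|S':H'| = |S:H|^2$ and hence $|H:H'| = p^2|S:H|$. Thus $H = S$.

\subsection{The branches}

By Lazard \cite{Laz}, see also \cite{SW}, the group $S$ satisfies Poincar\'e
duality in dimension $3$. All automorphisms of $L$ have determinant $1$, so there
is a natural $\Aut(S)$-equivariant isomorphism $H^3(S,B) \cong B/[B,S]$. Hence
$\cP_n$ consists of the pairs $(B,\eta)$ with
\[ B \leq T_n \quad \mbox{and} \quad \eta \in (B \cap T_{n+1})/[B,S]. \]
The group $\Aut(S)$ acts on $L$ as the normaliser $\langle \cO^*, \pi \rangle$ of
$\cO$. A unit $r \in R$ acts on the odd factors as multiplication by $r/\ol{r}$,
and $\pi$ acts as the involution. So $\Aut(S)$ induces the full orthogonal group
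of the norm form on the odd factors, and $\pm 1$ on the even ones. We list the
orbits on $\cP_n \setminus \cP_{n+1}$ other than the root $(T_n,0)$.

Let $n$ be even. The pairs are $(T_{n+1},\eta)$ with $0 \neq \eta \in
T_{n+1}/T_{n+2} = V$, and their children $(B,\eta)$ with $B/T_{n+2} = \langle
\eta \rangle$. By Witt's theorem the orbit of $\eta$ is determined by its norm.
The norm $0$ occurs only in the split case.

Let $n$ be odd. The pairs $(T_{n+1},\eta)$ with $\eta \neq 0$ form $(p-1)/2$
orbits. The other pairs are $(B,0)$, where $B/T_{n+1}$ is a line in $V$. The
orbit of a line is determined by the norm of a generator modulo non-zero squares.
This gives three orbits in the split case and two in the non-split case. All
these pairs have depth $1$.

So for large $n$ the branch $\B_n$ is a union of paths that meet only in the
root, as follows.

\begin{center}
\begin{tabular}{l|c|c}
 & $n$ even & $n$ odd \\
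\hline
split & $p$ paths of length $2$ & $(p+5)/2$ paths of length $1$ \\
\hline
non-split & $p-1$ paths of length $2$ & $(p+3)/2$ paths of length $1$ \\
\hline
\end{tabular}
\end{center}

By Theorem \ref{main}(a), this describes $\G(p,(3,2,0))$ up to finitely many
groups.

\begin{thebibliography}{99}

\bibitem{BM}
A.~Borel and G.~D.~Mostow.
On semi-simple automorphisms of Lie algebras.
{\em Ann. of Math.} 61 (1955), 389--405.

\bibitem{CDEM}
A.~Cant, H.~Dietrich, B.~Eick and T.~Moede.
Galois trees in the graph of $p$-groups of maximal class.
arXiv:2109.09355.

\bibitem{CK}
M.~Conte and B.~Klopsch.
Finite axiomatizability of the rank and the dimension of a pro-$\pi$ group.
{\em Pacific J. Math.} 328 (2024).

\bibitem{Cou}
M.~Couson.
Corrigendum to ``On the classification of prime-power groups by coclass''.
arXiv:1403.2091.

\bibitem{DDMS}
J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal.
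{\em Analytic pro-$p$ groups}, second edition.
Cambridge University Press, 1999.

\bibitem{dS}
M.~du Sautoy.
Counting $p$-groups and nilpotent groups.
{\em Publ. Math. IH\'ES} 92 (2000), 63--112.

\bibitem{EG}
B.~Eick and D.~J.~Green.
The Quillen category of finite $p$-groups and coclass theory.
arXiv preprint, October 2013.

\bibitem{ELG}
B.~Eick and C.~R.~Leedham-Green.
On the classification of prime-power groups by coclass.
{\em Bull. London Math. Soc.} 40 (2008), 274--288.

\bibitem{ER}
B.~Eick and T.~Rossmann.
Periodicities for graphs of $p$-groups beyond coclass.
{\em Contemp. Math.} 511 (2010), 11--23.

\bibitem{GJ}
J.~Gonz\'alez-S\'anchez and A.~Jaikin-Zapirain.
Finite $p$-groups with small automorphism group.
{\em Forum Math. Sigma} 3 (2015); arXiv:1406.5772.

\bibitem{GK}
J.~Gonz\'alez-S\'anchez and B.~Klopsch.
Analytic pro-$p$ groups of small dimensions.
{\em J. Group Theory} 12 (2009), 711--734.

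\bibitem{KLP}
G.~Klaas, C.~R.~Leedham-Green and W.~Plesken.
{\em Linear pro-$p$-groups of finite width}.
Lecture Notes in Math. 1674, Springer, 1997.

\bibitem{Laz}
M.~Lazard.
Groupes analytiques $p$-adiques.
{\em Publ. Math. IH\'ES} 26 (1965).

\bibitem{LGM}
C.~R.~Leedham-Green and S.~McKay.
{\em The structure of groups of prime power order}.
Oxford University Press, 2002.

\bibitem{NO}
M.~F.~Newman and E.~A.~O'Brien.
Classifying $2$-groups by coclass.
{\em Trans. Amer. Math. Soc.} 351 (1999), 131--169.

\bibitem{SW}
P.~Symonds and T.~Weigel.
Cohomology of $p$-adic analytic groups.
In {\em New horizons in pro-$p$ groups}, Birkh\"auser, 2000, 349--410.

\end{thebibliography}

\end{document}
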